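\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ber}{\mathrm{ber}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{\mathcal{H}om}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\define}[1]{\textbf{#1}}

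\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Poincar\'e duality for families of supermanifolds]
{Poincar\'e duality for families of supermanifolds:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relative Poincar\'e--Verdier duality of Eder,
Huerta and Noja, which relates differential and integral forms on a family of
supermanifolds. Locally on the base, it is enough to pair with forms that do not
depend on the parameters. This turns the theorem into a statement about real
vector spaces, which follows from one computation in coordinates and one
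Mayer--Vietoris induction. No duality theorem is assumed, the isomorphism is
Berezin fiber integration by construction, and the fiber may be non-orientable
or have infinite-dimensional cohomology. The same local computation identifies
the dualizing complex, whose original description needs a correction, and gives
the Poincar\'e dual of an underlying even manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The textbook proof of Poincar\'e duality in de Rham theory has two steps. One
checks on $\R^m$ that integrating a wedge product gives a perfect pairing in
cohomology, and one spreads this fact over the manifold with the
Mayer--Vietoris sequence \cite{BottTu,GHV}. The second step works because
dualizing is an exact operation on vector spaces.

On a supermanifold, the partners of differential forms are the \emph{integral
forms} of Bernstein and Leites \cite{BerLei}, and the integral is that of
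Berezin. For a single supermanifold, the resulting duality can be found in
\cite{Manin} and \cite[Theorem 8.2]{Noja}. Field theory needs odd parameters,
however, and therefore \emph{families} $\varphi\colon X\to S$ of supermanifolds.
Eder, Huerta and Noja \cite{EHN} extended the duality to this setting and used
it to define the picture changing operators of supergravity \cite{CCG}. Write
$\Omega^\bullet$ and $\cB^\bullet$ for the complexes of relative differential
and integral forms. For an oriented family of relative dimension $m|n$, their
main theorem \cite[Theorems 5.8, 5.9 and 5.17]{EHN} gives isomorphisms
\begin{align}
  \RR\varphi_*\Omega^\bullet[m]
  &\cong \RR\HOM_{\Oh_S}(\RR\varphi_!\cB^\bullet,\Oh_S), \label{eq:derived}\\
  \RR^i\varphi_*\Omega^\bullet
  &\cong \HOM_{\Oh_S}(\RR^{m-i}\varphi_!\cB^\bullet,\Oh_S), \label{eq:sheaves}
\end{align}
realized by Berezin integration along the fibers. For a family that need not be
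oriented, it reads
\begin{equation}\label{eq:general}
  \RR\varphi_*\omega^\bullet_{X/S}
  \cong \RR\HOM_{\Oh_S}(\RR\varphi_!\varphi^{-1}\Oh_S,\Oh_S),
\end{equation}
and comes with a description of the dualizing complex $\omega^\bullet_{X/S}$ in
terms of the Berezinian.

Here the textbook proof appears to fail, since $\HOM_{\Oh_S}(-,\Oh_S)$ is not
exact. The proof in \cite{EHN}, the only one for families of supermanifolds that
we know of, takes another route. It starts from the Grothendieck--Verdier
adjunction, computes the dualizing complex with completed tensor products,
passes to cohomology sheaves by taking these to have finite rank, and finally
compares the abstract pairing with the Berezin integral. One could replace the
second step by the formula for the dualizing complex of a topological submersion
\cite[\S3.3]{KS}. That would still rest on Verdier duality, and the last two
steps would remain.

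The purpose of this paper is to show that the textbook proof does apply. Over a
trivializing domain $B\subseteq S$, we pair only with compactly supported forms
\emph{that do not depend on the point of $B$}. The functor that then occurs is
$\Hom_\R(-,\Oh(B))$, which is exact. Nothing is lost by this restriction,
because the same induction that proves duality shows that these forms generate
the compactly supported cohomology freely over $\Oh(B)$. Both
\eqref{eq:derived} and \eqref{eq:sheaves} follow at once.

The whole argument consists of Lemmas \ref{lem:box} and \ref{lem:MV},
Proposition \ref{prop:key} and Theorem \ref{thm:main}. It assumes neither
Verdier duality, nor classical Poincar\'e duality, nor any Poincar\'e lemma. It
puts no topology on spaces of forms and no finiteness condition on the fiber.
We then check directly that the dualizing complex is the complex of integral
forms, twisted by the orientation sheaf and shifted by $m$. In \cite{EHN} the
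Berezinian line bundle alone is written in this place; Remark
\ref{rem:correction} shows that the correction is necessary. We do not revisit
the application to supergravity.

The individual tools are classical. Our homotopies in the even directions are
those of \cite[\S4]{BottTu}. In the odd directions we use the usual counting
homotopy of a Koszul complex; see \cite{Kostant} for differential forms, and
\cite[\S2.1]{Severa} for a recent use of the same device. For integral forms,
the Poincar\'e lemma is proved in \cite{CNR}, and a one-variable version of our
homotopy appears in \cite[Appendix B]{EHN}. The induction is the one known as
Bredon's trick \cite[\S V.9]{Bredon}; see also \cite{GHV}. For duality relative
to a base on ordinary fiber bundles, see \cite{Arabia}. Our contribution is the
reduction described above, which makes these tools sufficient.

\medskip
\noindent\textbf{Structure of the paper.}
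Section~\ref{sec:defs} recalls forms and integration on families.
Section~\ref{sec:local} contains the computation in coordinates.
Section~\ref{sec:duality} proves the duality theorem and then identifies the
dualizing complex. Section~\ref{sec:even} treats the Poincar\'e dual of an
underlying even manifold.

\section{Main definitions: forms and integration on families}
\label{sec:defs}

Supermanifolds are real, smooth, Hausdorff and second countable. A
\define{family} is a fiber bundle of supermanifolds $\varphi\colon X\to S$. We
denote its fiber by $F$ and the dimension of $F$ by $m|n$, and we put
$\cA=\varphi^{-1}\Oh_S$. As in \cite{DM,EHN}, cohomological degree and parity
enter the sign rule separately. Modules are $\Z_2$-graded, and $\Hom$ includes
maps of both parities. The constructions in this section are standard
\cite{BerLei,DM,Manin}.

\begin{definition}[Differential and integral forms]
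The \define{de Rham complex} $(\Omega^\bullet,d)$ and the \define{Spencer
complex} $(\cB^\bullet,\delta)$ of the family have terms
\[
  \Omega^k=\textstyle\bigwedge^k\Omega^1_{X/S},\qquad
  \cB^{m-k}=\Ber_{X/S}\otimes_{\Oh_X}\bigwedge^k\mathcal{T}_{X/S}
  \qquad(k\geq0).
\]
The \define{twisted Spencer complex} is
$\Sigma^\bullet=\cB^\bullet\otimes_\R\ori$, where $\ori$ is the orientation
local system along the fibers of $X_\red\to S_\red$.
\end{definition}

A \define{relative orientation} is a continuous choice of orientation of these
fibers. It identifies $\Sigma^\bullet$ with $\cB^\bullet$, and it exists
whenever $X$ and $S$ are orientable, meaning that their reduced manifolds are.

We only need the local description of these complexes. Relative coordinates
$z^A=x^a|\theta^\alpha$ trivialize $\ori$ and give a generator $\ber$ of
$\Ber_{X/S}$, of degree $m$ and parity $n$. A differential form is a polynomial
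in the $dz^A$. An integral form is a polynomial in the coordinate vector fields,
which we denote by $p_A$ and place in degree $-1$, multiplied by $\ber$. In both
cases the coefficients lie in $\Oh_X$. The form $dz^A$ acts on integral forms as
the contraction $\partial/\partial p_A$, and
\begin{equation}\label{eq:differentials}
  d=\sum_A dz^A\frac{\partial}{\partial z^A},\qquad
  \delta=\sum_A\frac{\partial}{\partial p_A}\frac{\partial}{\partial z^A}.
\end{equation}
Thus both differentials are $\cA$-linear, and $\Sigma^\bullet$ is a differential
graded $\Omega^\bullet$-module. We write the action on either side, following
the sign rule.

Recall that $\varphi_!$ takes sections whose support is proper over the base.
The \define{Berezin fiber integral} is the $\Oh_S$-linear map
$\int\colon\varphi_!\Sigma^m\to\Oh_S$ which, in a chart, integrates the
coefficient of $\theta^1\cdots\theta^n\ber$ over $x$. It is well defined by
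Berezin's change of variables formula. We extend it by zero to the other
degrees. By a partition of unity and \eqref{eq:differentials}, it vanishes on
the image of $\delta$, so it is a cochain map
$\varphi_!\Sigma^\bullet\to\Oh_S[-m]$.

\begin{definition}[Poincar\'e pairing]
Throughout the paper, $(\cE,\cG)$ stands for either of the pairs
$(\Omega^\bullet,\Sigma^\bullet)$ and $(\Sigma^\bullet,\Omega^\bullet)$. The
\define{Poincar\'e pairing} is the cochain map
\[
  \varphi_*\cE\otimes_{\Oh_S}\varphi_!\cG\longrightarrow\Oh_S[-m],\qquad
  e\otimes g\longmapsto\int e\cdot g .
\]
We write $P\colon\varphi_*\cE[m]\to\HOM^\bullet_{\Oh_S}(\varphi_!\cG,\Oh_S)$ for
its adjoint.
\end{definition}

\begin{remark}[Derived functors]\label{rem:sheaves}
We use the following general facts \cite{Iversen}, \cite[Chapters II--III]{KS}.
A module over the structure sheaf of a supermanifold is fine. It therefore has
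no higher cohomology on open sets, and $\Oh_X$-modules are acyclic for
$\varphi_*$ and $\varphi_!$. The functors $\Gamma(U,-)$, $\varphi_*$ and
$\varphi_!$ have finite cohomological dimension, so their derived functors are
computed by any complex of acyclic sheaves, bounded or not
\cite[Tag 07K7]{Stacks}. In particular,
\[
  \RR\varphi_*\cE=\varphi_*\cE,\qquad \RR\varphi_!\cG=\varphi_!\cG .
\]
In Theorem \ref{thm:dualizing} we also use that $\RR\varphi_!$ commutes with
direct sums. This holds because $\varphi_!$ does, and direct sums of $c$-soft
sheaves are $c$-soft.
\end{remark}

\section{Poincar\'e lemmas with parameters}
\label{sec:local}

Let $B$ be a coordinate domain, and consider the trivial family $F\times B\to B$.
For an open set $V\subseteq F$, let $\cE(V;B)$ be the complex of sections of
$\cE$ over $V\times B$. Let $\cE_c(V;B)$ be the subcomplex of sections supported
in $K\times B$ for some compact $K\subseteq V$. When $B$ is a point we omit it
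from the notation.

A \define{box} is an open set $V\subseteq F$ with coordinates identifying it
with $I_1\times\dots\times I_m\times\R^{0|n}$, where the $I_a$ are nonempty open
intervals. On a box, choose $\rho_a\in C_c^\infty(I_a)$ of integral $1$, and put
\begin{equation}\label{eq:generators}
  \eta=\rho_1(x^1)\cdots\rho_m(x^m)\,dx^1\cdots dx^m,\qquad
  Y=\theta^1\cdots\theta^n\,p_m\cdots p_1\,\ber ,
\end{equation}
where $p_1,\dots,p_m$ correspond to the even coordinates. Both are even and
closed, their degrees are $m$ and $0$, and
\begin{equation}\label{eq:one}
  \int\eta\cdot Y=\int Y\cdot\eta=1 .
\end{equation}

\begin{lemma}[Poincar\'e lemmas]\label{lem:box}
If $V$ is a box, the cohomology of each of the following complexes is a free
$\Oh(B)$-module of rank one, on the generator shown.
\begin{center}
\upshape
\begin{tabular}{lcccc}
  \toprule
  Complex & $\Omega^\bullet(V;B)$ & $\Sigma^\bullet(V;B)$
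          & $\Omega_c^\bullet(V;B)$ & $\Sigma_c^\bullet(V;B)$\\
  \midrule
  Generator & $1$ & $Y$ & $\eta$ & $\eta\cdot Y$\\
  Degree & $0$ & $0$ & $m$ & $m$\\
  \bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
\emph{Odd directions.} Put
$h=\sum_\alpha\theta^\alpha\,\partial/\partial(d\theta^\alpha)$ on differential
forms, and $h=\sum_\alpha\theta^\alpha p_\alpha$ on integral forms. Let $N$ be
the anticommutator of $h$ with the differential. Terms belonging to different
coordinates anticommute, so \eqref{eq:differentials} gives, respectively,
\[
  N=\sum_\alpha\Bigl(\theta^\alpha\frac{\partial}{\partial\theta^\alpha}
     +d\theta^\alpha\frac{\partial}{\partial(d\theta^\alpha)}\Bigr),
  \qquad
  N=\sum_\alpha\Bigl(1-\theta^\alpha\frac{\partial}{\partial\theta^\alpha}
     +p_\alpha\frac{\partial}{\partial p_\alpha}\Bigr).
\]
The first operator counts the $\theta^\alpha$ and $d\theta^\alpha$ in a
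monomial. The second counts the missing $\theta^\alpha$ together with the
$p_\alpha$ that are present. Each of the four complexes is the direct sum of the
eigenspaces of $N$, and these are preserved by $h$ and by the differential. On
the eigenspace of eigenvalue $k>0$, the operator $h/k$ is a contracting
homotopy. We may therefore replace each complex by $\ker N$.

On differential forms, $\ker N$ consists of the forms involving neither $\theta$
nor $d\theta$. On integral forms, it is spanned by the monomials containing
every $\theta^\alpha$ and no $p_\alpha$. The map $\omega\mapsto\omega\cdot Y$ is
a bijection from the first kernel to the second. It preserves supports, and it
is a cochain map because $\delta Y=0$. It remains to treat differential forms
with $n=0$.

\emph{Even directions.} For $m=0$ there is nothing to prove. Otherwise write
$V=I_1\times V'$ and $t=x^1$, and fix $t_0\in I_1$. Decompose a form as
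$\omega=a+dt\,b$, with $a$ and $b$ free of $dt$. Then
$d\omega=d'a+dt\,(\partial_ta-d'b)$, where $d'$ is the differential of $V'$.
Define
\[
  \kappa\omega=\int_{t_0}^{t}b,\qquad
  \kappa_c\omega=\int_{\inf I_1}^{t}(b-\rho_1\bar b),
  \quad\text{where }\bar b=\int_{I_1}b .
\]
The integrals are taken in the variable $t$, coefficient by coefficient. The
second operator is defined on $\Omega_c^\bullet(V;B)$, and preserves it because
$b-\rho_1\bar b$ has integral zero. The fundamental theorem of calculus gives
\[
  (d\kappa+\kappa d)\,\omega=\omega-a|_{t=t_0},\qquad
  (d\kappa_c+\kappa_cd)\,\omega=\omega-\rho_1\,dt\,\bar b .
\]
So $\Omega^\bullet(V;B)$ deformation retracts onto $\Omega^\bullet(V';B)$, and
$\Omega_c^\bullet(V;B)$ onto $\rho_1\,dt\cdot\Omega_c^\bullet(V';B)$. Induction
on $m$ leaves $\Oh(B)\cdot1$ and $\Oh(B)\cdot\eta$.
\end{proof}

\section{Families of supermanifolds and duality}
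\label{sec:duality}

\subsection{Trivial families}

We now pass from a box to the whole fiber, keeping the domain $B$ fixed.

\subsubsection*{\textbf{Interlude on Mayer--Vietoris induction}}
The following principle is standard \cite{Bredon,GHV}. We include its proof for
completeness.

\begin{lemma}[Induction on open sets]\label{lem:MV}
Let $\cP$ be a collection of open subsets of $F$ such that
\begin{enumerate}
  \item $\cP$ contains the empty set and all boxes;
  \item if $V$, $W$ and $V\cap W$ belong to $\cP$, so does $V\cup W$;
  \item $\cP$ is closed under countable disjoint unions.
\end{enumerate}
Then $F\in\cP$.
\end{lemma}

\begin{proof}
We claim that an open set $W$ belongs to $\cP$ if it has a basis contained in
$\cP$ and closed under pairwise intersections. By (2) and induction on $k$, any
union of $k$ basic sets belongs to $\cP$. Choose a proper continuous function
$f\colon W\to[0,\infty)$. For each integer $k\geq0$, cover the compact set
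$f^{-1}[k,k+1]$ by a finite union $W_k$ of basic sets contained in
$f^{-1}(k-\frac12,k+\frac32)$. Then $W_k\cap W_l=\emptyset$ for $|k-l|\geq2$. By
(3), the sets $\bigsqcup_kW_{2k}$ and $\bigsqcup_kW_{2k+1}$ belong to $\cP$, and
so does their intersection $\bigsqcup_k(W_k\cap W_{k+1})$. The claim follows
from (2).

Apply the claim first to an open subset of a chart, using the boxes of that
chart as a basis. Then apply it to $F$, using all open subsets of charts.
\end{proof}

The next proposition is the main step. Note that the complex $\cG_c(F)$ consists
of forms on the fiber alone, and that $\otimes_\R$ and $\Hom_\R$ are purely
algebraic.

\begin{prop}[Forms independent of the parameters]\label{prop:key}
For every coordinate domain $B$, the following maps are quasi-isomorphisms:
\begin{align*}
  \alpha&\colon\cG_c(F)\otimes_\R\Oh(B)\longrightarrow\cG_c(F;B),
  & \alpha(g\otimes r)&=g\,r,\\
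  \beta&\colon\cE(F;B)[m]\longrightarrow
      \Hom^\bullet_\R\bigl(\cG_c(F),\Oh(B)\bigr),
  & \beta(e)(g)&=\int e\cdot g .
\end{align*}
\end{prop}

\begin{proof}
The same formulas define maps $\alpha_V$ and $\beta_V$ for every open
$V\subseteq F$. They are compatible with restriction in $\cE$ and extension by
zero in $\cG_c$. Let $\cP$ consist of those $V$ for which both are
quasi-isomorphisms. We check the conditions of Lemma \ref{lem:MV}, using that
the functors $-\otimes_\R\Oh(B)$ and $\Hom_\R(-,\Oh(B))$ are exact.

(1) Let $V$ be a box. Let $e_0$ and $g_0$ be the generators given by Lemma
\ref{lem:box} for $\cE(V;B)$ and $\cG_c(V;B)$, so that $(e_0,g_0)$ is
$(1,\eta\cdot Y)$ or $(Y,\eta)$. By the same lemma over a point, the cohomology
of $\cG_c(V)$ is $\R g_0$. For $r\in\Oh(B)$ we have
$\alpha_V(g_0\otimes r)=g_0r$, and $\beta_V(re_0)(g_0)=r$ by \eqref{eq:one}.
Hence $V\in\cP$.

(2) A partition of unity on $V\cup W$ shows that the Mayer--Vietoris sequences
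\begin{gather*}
  0\to\cG_c(V\cap W;B)\to\cG_c(V;B)\oplus\cG_c(W;B)\to\cG_c(V\cup W;B)\to0,\\
  0\to\cE(V\cup W;B)\to\cE(V;B)\oplus\cE(W;B)\to\cE(V\cap W;B)\to0
\end{gather*}
are exact. Take the first sequence over a point and apply our two exact functors
to it. Then $\alpha$ and $\beta$ are morphisms of short exact sequences of
complexes, and the five lemma applies.

(3) If $V=\bigsqcup_jV_j$, a compact subset of $V$ meets only finitely many
$V_j$. Hence $\alpha_V=\bigoplus_j\alpha_{V_j}$ and
$\beta_V=\prod_j\beta_{V_j}$. Direct sums and products of vector spaces are
exact, so they preserve quasi-isomorphisms.
\end{proof}

\subsection{Relative Poincar\'e duality}

\begin{theorem}[Poincar\'e--Verdier duality]\label{thm:main}
Let $\varphi\colon X\to S$ be a family of supermanifolds of relative dimension
$m|n$, and let $(\cE,\cG)$ be $(\Omega^\bullet,\Sigma^\bullet)$ or
$(\Sigma^\bullet,\Omega^\bullet)$. The Poincar\'e pairing induces an isomorphism
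\begin{equation}\label{eq:main1}
  \RR\varphi_*\cE[m]\isoto\RR\HOM_{\Oh_S}(\RR\varphi_!\cG,\Oh_S)
\end{equation}
in $\D(\Oh_S)$ and, for every $i\in\Z$, an isomorphism of sheaves
\begin{equation}\label{eq:main2}
  \RR^i\varphi_*\cE\isoto\HOM_{\Oh_S}(\RR^{m-i}\varphi_!\cG,\Oh_S).
\end{equation}
In particular, given a relative orientation, \eqref{eq:derived} and
\eqref{eq:sheaves} hold and are realized by Berezin fiber integration.
\end{theorem}

\begin{proof}
Both maps are defined globally by $P$, so we can check that they are
isomorphisms locally on $S$. Assume then that $S$ is a coordinate domain and
that $X=F\times S$. Choose a graded subspace $H\subseteq\cG_c(F)$ of cocycles
that maps isomorphically onto the cohomology. Its inclusion is a
quasi-isomorphism, so Proposition \ref{prop:key} holds with $H$ in place of
$\cG_c(F)$, for every open $B\subseteq S$. Put $\cL=H\otimes_\R\Oh_S$. This is a
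complex of free $\Oh_S$-modules with zero differential, and for every complex
$\cN$ of $\Oh_S$-modules
\begin{equation}\label{eq:free}
  \Gamma\bigl(B,\HOM^\bullet_{\Oh_S}(\cL,\cN)\bigr)
  =\Hom^\bullet_\R\bigl(H,\cN(B)\bigr).
\end{equation}

A closed subset of $F\times B$ is proper over $B$ if and only if, locally on
$B$, its projection to $F$ is relatively compact. Hence $\varphi_!\cG$ is the
sheafification of $B\mapsto\cG_c(F;B)$, and $\alpha$ sheafifies to a
quasi-isomorphism $\alpha\colon\cL\to\varphi_!\cG$. Choose an injective
resolution $\Oh_S\to\cI$, and consider the commutative diagram
\[
\begin{tikzcd}
  \varphi_*\cE[m] \ar[r,"P"]
  & \HOM^\bullet_{\Oh_S}(\varphi_!\cG,\Oh_S) \ar[r,"\alpha^*"] \ar[d,"q"']
  & \HOM^\bullet_{\Oh_S}(\cL,\Oh_S) \ar[d] \\
  & \HOM^\bullet_{\Oh_S}(\varphi_!\cG,\cI) \ar[r,"\alpha^*"]
  & \HOM^\bullet_{\Oh_S}(\cL,\cI).
\end{tikzcd}
\]
By \eqref{eq:free}, the composite of the top row is $\beta$ over every $B$, so
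it is a quasi-isomorphism. Since $\alpha$ identifies $\cL^{j}$ with
$\RR^{j}\varphi_!\cG$, this proves \eqref{eq:main2}.

The bottom arrow is a quasi-isomorphism because $\cI$ is a bounded below complex
of injectives. The right vertical arrow is one by \eqref{eq:free}: the map
$\Oh(B)\to\cI(B)$ is a quasi-isomorphism because $\Oh_S$ is fine, and
$\Hom^\bullet_\R(H,-)$ preserves quasi-isomorphisms. Therefore $q\circ P$ is a
quasi-isomorphism, and this is the map \eqref{eq:main1}.
\end{proof}

\begin{remark}[Fibers of infinite type]
The proof shows that $\RR^j\varphi_!\cG$ is locally isomorphic to
$H^j(\cG_c(F))\otimes_\R\Oh_S$. When this has finite rank, \eqref{eq:main2} is a
duality of vector bundles, each being the dual of the other. The rank can be
infinite, as it is for $F=\R^2\setminus(\Z\times\{0\})$. The proof of
\cite[Theorem 5.9]{EHN} uses finite rank, while Theorem \ref{thm:main} covers
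this case too.
\end{remark}

\subsection{The dualizing complex}

The \define{dualizing complex} $\omega^\bullet_{X/S}=\varphi^!\Oh_S$ is, by
definition, the object of $\D(\cA)$ that represents the functor
$\cM\mapsto\Hom_{\D(\Oh_S)}(\RR\varphi_!\cM,\Oh_S)$. It played no role above. We
now identify it, without assuming that it exists, by the usual method of testing
on generators.

A \define{relative box} is an open set $U\subseteq X$ identified over $S$ with
$V\times B$, where $V$ is a box and $B\subseteq S$ is a coordinate domain.
Relative boxes form a basis of $X$. So Lemma \ref{lem:box} shows that
$\cA\to\Omega^\bullet$ is a quasi-isomorphism.

\begin{theorem}[Dualizing complex and integral forms]\label{thm:dualizing}
For every $\cM\in\D(\cA)$ and every $k\in\Z$, the map
\begin{equation}\label{eq:represent}
  \Hom_{\D(\cA)}(\cM,\Sigma^\bullet[k])\longrightarrow
  \Hom_{\D(\Oh_S)}(\RR\varphi_!\cM,\Oh_S[k-m]),\qquad
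  u\longmapsto{\textstyle\int}\circ\RR\varphi_!u ,
\end{equation}
is bijective. Thus $\omega^\bullet_{X/S}=\Sigma^\bullet[m]$, the counit is the
Berezin fiber integral, and there is a canonical isomorphism \eqref{eq:general}.
\end{theorem}

\begin{proof}
Call $\cM$ \emph{good} if \eqref{eq:represent} is bijective for all $k$. Let
$U=V\times B$ be a relative box. A subscript $U$ or $B$ will denote restriction
to that open set followed by extension by zero. We first show that
$\cA_U\simeq\Omega^\bullet_U$ is good.

The source of \eqref{eq:represent} is then $H^k(\Sigma^\bullet(V;B))$, where a
cocycle $\sigma$ corresponds to the map
$\Omega^\bullet_U\to\Sigma^\bullet[k]$, $\omega\mapsto\sigma\cdot\omega$. By
Lemma \ref{lem:box}, applied over the open subsets of $B$, multiplication by
$\eta$ is a quasi-isomorphism
\[
  (\Oh_S)_B[-m]\longrightarrow\varphi_!\Omega^\bullet_U
  =\RR\varphi_!\Omega^\bullet_U .
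\]
So the target of \eqref{eq:represent} is $H^k(B,\Oh_S)$. For $k\neq0$, source
and target both vanish. For $k=0$, the map is
$[\sigma]\mapsto\int\sigma\cdot\eta$. It sends $r[Y]$ to $r$, so it is
bijective.

Good complexes are closed under shifts of degree and parity, cones and direct
sums. They are also closed under unions of increasing sequences of subcomplexes,
by the exact sequence
$0\to\bigoplus_l\cM_l\to\bigoplus_l\cM_l\to\bigcup_l\cM_l\to0$. Every
$\cA$-module is a quotient of a direct sum of sheaves $\cA_U$ and their parity
shifts. Hence every bounded above complex has a bounded above resolution by such
sums. This resolution is the union of its bounded subcomplexes of terms in
degrees $\geq-l$, so it is good. Finally, any complex is the union of its
truncations $\tau_{\leq l}$, so it is good as well.

The isomorphism \eqref{eq:general} is now \eqref{eq:main1} for the pair
$(\Sigma^\bullet,\Omega^\bullet)$, since $\Omega^\bullet\simeq\cA$.
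\end{proof}

\begin{remark}[The Berezinian sheaf alone is not dualizing]
\label{rem:correction}
In \cite[Theorem 5.5]{EHN}, and in the clauses of
\cite[Theorems 5.8 and 5.9]{EHN} that assume no orientation, the line bundle
$\Ber_{X/S}$ stands where we have $\Sigma^\bullet$. Read literally, this is
false. For $X=\R$ over a point, the right side of \eqref{eq:general} is $\R[1]$,
whereas $\RR\varphi_*\Ber_{X/S}[1]=C^\infty(\R)\,dx\,[1]$. So the whole Spencer
complex is needed. The twist by $\ori$ is needed too. For $X=\R\mathrm{P}^2$
over a point, the right side of \eqref{eq:general} is $\R$, whereas
$\RR\varphi_*\cB^\bullet[2]\cong\R[2]$. With $\Sigma^\bullet$ in place of
$\Ber_{X/S}$, the statements in question are Theorem \ref{thm:dualizing} and
\eqref{eq:main2}. The oriented statements \eqref{eq:derived} and
\eqref{eq:sheaves} need no change.
\end{remark}

\section{Even submanifolds and their Poincar\'e duals}
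\label{sec:even}

We end with two complements, which were not needed above. They recover the
remaining descriptions of $\cB^\bullet$ and $\omega^\bullet_{X/S}$ in
\cite{EHN}, and the result on which the definition of picture changing operators
rests.

An \define{underlying even manifold} is an embedding $\iota\colon X^\ev\to X$
over $S$, where $X^\ev$ has relative dimension $m|0$ and $\iota$ is the identity
on points. By the inverse function theorem, the even coordinates of any relative
box pull back to relative coordinates on $X^\ev$. Inside a relative box, the
locus $\theta=0$ is an underlying even manifold. We now regard the form $Y$ of
\eqref{eq:generators} as a section of $\cB^0$. It is annihilated by every
$\theta^\alpha$ and $d\theta^\alpha$, so
\begin{equation}\label{eq:localize}
  \int Y\cdot\omega=\int_{\theta=0}\omega
\end{equation}
for every properly supported $m$-form $\omega$, with the same orientation used
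on both sides.

\begin{lemma}[The canonical class]\label{lem:class}
The classes $[Y]$ of the relative boxes glue to a global section of
$\cH^0(\cB^\bullet)$. Consequently there are canonical isomorphisms
$\cB^\bullet\cong\cA$ and $\omega^\bullet_{X/S}\cong\ori\otimes_\R\cA[m]$ in
$\D(\cA)$.
\end{lemma}

\begin{proof}
Shrinking a relative box does not change $Y$, so it suffices to compare relative
boxes $U\subseteq U'$. Mark the data of $U'$ with primes, and use the
orientation of $U=V\times B$. By Lemma \ref{lem:box}, $[Y']=r[Y]$ on $U$ for
some $r\in\Oh(B)$. By \eqref{eq:one} and \eqref{eq:localize},
\[
  r=\int Y'\cdot\eta
   =\int_{\theta'=0}\rho_1(x^1)\cdots\rho_m(x^m)\,dx^1\cdots dx^m=1,
\]
because the $x^a$ are relative coordinates on the locus $\theta'=0$ in $U$. By
Lemma \ref{lem:box} again, the resulting section freely generates
$\cH^0(\cB^\bullet)$ over $\cA$, and the other cohomology sheaves vanish.
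\end{proof}

The following result is \cite[Theorem 5.24]{EHN}, where the family is assumed to
be trivial.

\begin{theorem}[Poincar\'e dual of an even manifold]
Let $\varphi\colon X\to S$ be a family with a relative orientation, and let
$\iota\colon X^\ev\to X$ be an underlying even manifold. There is a unique
$Y_\iota\in\cB^0(X)$ such that
\[
  \int_{X/S}Y_\iota\cdot\omega=\int_{X^\ev/S}\iota^*\omega
\]
for all compactly supported $\omega\in\Omega^m(X)$. It is closed, and its class
in $H^0(\cB^\bullet(X))$ does not depend on $\iota$.
\end{theorem}

\begin{proof}
In a relative box we have $\iota^*\theta^\alpha=\iota^*g^\alpha$ for some odd
functions $g^\alpha$ of the $x^a$ and the base coordinates. After replacing
$\theta^\alpha$ by $\theta^\alpha-g^\alpha$, the image of $\iota$ is the locus
$\theta=0$. By \eqref{eq:localize}, the form $Y$ of these coordinates has the
required property for $\omega$ supported in the box.

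An integral $0$-form on an open set is determined by its pairings with the
compactly supported $m$-forms there: test it against bump functions times
monomials in $\theta$ and $dz$. This proves uniqueness, and shows that the local
forms $Y$ agree on overlaps. They glue to a closed form $Y_\iota$, which has the
required property by a partition of unity. Finally, the cohomology sheaves of
$\cB^\bullet$ are concentrated in degree $0$, so Remark \ref{rem:sheaves} gives
$H^0(\cB^\bullet(X))=\Gamma(X,\cH^0(\cB^\bullet))$. Under this identification,
$[Y_\iota]$ is the section of Lemma \ref{lem:class}, whatever $\iota$ is.
\end{proof}

\end{document}
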